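\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{fact}[definition]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\up}{\Pi^{\mathrm{def}}}
\newcommand{\upe}{\Pi^{\mathrm{ext}}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Gg}{\mathbf{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
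\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}
\title{Minimal proximal flows of interpretable groups over arbitrary $p$-adically closed and o-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group interpretable in a $p$-adically closed field $K$, or in an o-minimal expansion of a real closed field $K$. We prove that the universal minimal proximal externally definable $G$-flow is the space of full-dimensional external types on a flag variety. This was known for groups definable in the field sort of $\Q_p$.

For definable flows the answer depends on the model. We show that the universal minimal proximal definable flow $\up(G)$ is nontrivial exactly when $G$ is not definably amenable and $K$ is complete for a real absolute value inducing its topology. We also compute $\up(\SL_2(K))$ for every $p$-adically closed $K$. It is a space of types, a compactified Bruhat--Tits tree, or a point.
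\end{abstract}

\section{Introduction}

An action of a group $G$ on a compact Hausdorff space $X$ is \emph{proximal} if every orbit closure in $X\times X$ meets the diagonal. It is \emph{strongly proximal} if every orbit closure in the space $\Prob(X)$ of regular Borel probability measures contains a Dirac measure. The basic examples are the flag varieties of semisimple groups over local fields \cite{Furst,G-Book}.

Suppose that $G$ is interpretable in a structure $M$. A map from an interpretable set to a compact Hausdorff space is \emph{definable} if the preimages of any two disjoint closed sets are separated by a definable set. A $G$-flow is \emph{definable} if all its orbit maps are definable \cite{GPP}. Allowing the separating sets to be externally definable gives the \emph{externally definable} flows. Each of the two classes has a universal minimal proximal member (see \cite{KP}), denoted by $\up(G)$ and $\upe(G)$ respectively. The first is a factor of the second. They agree if all types over $M$ are definable, as happens for $M=\Q_p$.

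Penazzi, Pillay and Yao \cite{PPY} asked whether $\up(\SL_2(\Q_p))$ is the space of non-algebraic types on the projective line. Zhang \cite{Z} proved that it is. More generally, for each group $G$ definable in the field sort of $\Q_p$, he identified $\up(G)$ with the space of full-dimensional types on a flag variety. His argument uses the local compactness of $\Q_p$ and definable sections of quotient maps. The first is unavailable in other models, and the second is unavailable for imaginaries. We remove both restrictions.

In the next two theorems, $M$ is either a $p$-adically closed field $K\equiv\Q_p$ or an o-minimal expansion of a real closed field $K$. Call a semisimple Lie algebra $\s$ over $K$ \emph{totally isotropic} if each of its simple ideals contains a nonzero ad-nilpotent element. We allow $\s=0$. Put $\Ss=\Aut(\s)^\circ$, and let $\Ss^+\leq\Ss(K)$ be generated by the elements $\exp(\ad X)$ with $X$ ad-nilpotent. Let $\F=(\Ss/\Pp)(K)$, where $\Pp$ is a minimal $K$-parabolic subgroup. We write $S^*_\F$ for the space of external types on $\F$ all of whose members have nonempty interior.

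\begin{theorem}\label{thm-ext}
Let $G$ be interpretable in $M$. There is a definable exact sequence
$$1\rightarrow D\rightarrow G\rightarrow H\rightarrow 1$$
in which $D$ is the greatest definable normal definably amenable subgroup of $G$, and $\Ss^+\leq H\leq\Aut(\s)(K)$ for a totally isotropic $\s$. As $G$-flows,
$$\upe(G)\cong S^*_\F.$$
\end{theorem}

For $M=\Q_p$ this extends Theorem 4 of \cite{Z} to interpretable groups. For groups in the field sort of a $p$-adically closed field, the exact sequence is due to Yao and Zhang \cite{YZ}; see also \cite{Z2}. In the o-minimal case it follows from \cite{PPS}. To reach $p$-adic imaginaries, we combine a theorem of Halevi, Hasson and Peterzil \cite{HHP} with a new bound on chains of subgroups.

Definable flows behave differently. Hrushovski, Krupi\'nski and Pillay \cite{HKP} showed that over a sufficiently saturated model they are weakly almost periodic, so that $\up(G)$ is trivial there. One might expect $\up(G)$ to be trivial for every $K$ other than $\Q_p$ and $\R$. This is false, and we find the exact condition. Call $K$ \emph{metrically complete} if its topology is induced by an absolute value $\|\cdot\|:K\rightarrow\R_{\geq0}$ for which it is complete.

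\begin{theorem}\label{thm-def}
Let $G$ be interpretable in $M$. Then $\up(G)$ is nontrivial if and only if $G$ is not definably amenable and $K$ is metrically complete.
\end{theorem}

For $\SL_2$ we can then answer the question of \cite{PPY} over every model.

\begin{theorem}\label{thm-SL2}
Let $K$ be $p$-adically closed. Then $\up(\SL_2(K))$ is
\begin{enumerate}[(i)]
\item the space of non-algebraic types on $\PP^1$, if $K\cong\Q_p$;
\item the space of nonzero ultrametric seminorms on $K^2$ up to scaling, if $K$ is metrically complete and $K\not\cong\Q_p$;
\item a point, if $K$ is not metrically complete.
\end{enumerate}
\end{theorem}

Case (i) is Zhang's theorem. The space in (ii) is the compactified Bruhat--Tits tree of $(K,\|\cdot\|)$, that is, the closure of $\PP^1(K)$ in the Berkovich line \cite{Berk}. One question is left open. If $K$ is metrically complete but not locally compact, then for general $G$ we place $\up(G)$ between $S^*_\F$ and an explicit flow of seminorms, but we do not identify it.

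Section \ref{sec-prelim} collects the general dynamics. Section \ref{sec-flag} treats flag varieties over dp-minimal fields. Theorems \ref{thm-ext}, \ref{thm-def} and \ref{thm-SL2} are proved in Sections \ref{sec-int}, \ref{sec-def} and \ref{sec-SL2}, respectively.

From now on, ``definable'' means definable in $M^{\mathrm{eq}}$ with parameters, and a definable set is identified with its set of $M$-points. Boldface letters denote algebraic groups.

\section{Externally definable proximal dynamics}\label{sec-prelim}

In this section $M$ is any NIP structure. By Shelah's theorem, its expansion $M^\ext$ by all externally definable sets has quantifier elimination and NIP, and all types over $M^\ext$ are definable (see \cite{CPS}). Externally definable flows are the definable flows of $M^\ext$.

For a definable set $Z$, let $S^\ext_Z$ be the space of ultrafilters on its externally definable subsets. If $G$ acts definably on $Z$, then $S_Z^\ext$ is an externally definable flow. A map from $Z$ to a compact Hausdorff space is definable iff it extends continuously to $S_Z(M)$, and likewise for externally definable maps and $S_Z^\ext$ \cite{GPP}. In particular, bounded real-valued definable functions are closed under sums and uniform limits. Subflows and factors of (externally) definable flows are (externally) definable.

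Definable amenability is unchanged on passing to $M^\ext$ \cite{CPS}. So the results of \cite{Z} and \cite{KP}, applied to $M^\ext$, give the following.

\begin{fact}\label{fact-dyn}
Let $G$ be a definable group and $Y$ a minimal proximal externally definable $G$-flow.
\begin{enumerate}[(a)]
\item $Y$ is strongly proximal (Theorem 1 of \cite{Z}; compare \cite{G-tame} for tame flows).
\item $\Prob(Y)$ is an externally definable flow (Proposition 6.3 of \cite{KP}; see Section 4 of \cite{Z}).
\item If $D\unlhd G$ is definable and definably amenable, then $\upe(G)\cong\upe(G/D)$ as $G$-flows (Theorem 3 of \cite{Z}).
\item $G$ is definably amenable iff $\upe(G)$ is trivial \cite{KP}.
\end{enumerate}
\end{fact}

By (c) and (d), definable amenability is closed under extensions. It also passes to quotients, and it holds whenever $G$ is amenable as an abstract group.

The next lemma is Furstenberg's boundary argument. It is a version of Proposition 19 of \cite{Z} that needs no definable section.

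\begin{lemma}\label{lemma-crit}
Let $G$ act definably and transitively on $Z$, and suppose that the stabilizer $P$ of $o\in Z$ is definably amenable. If $S_Z^\ext$ has a unique minimal subflow $X$, and $X$ is proximal, then $X\cong\upe(G)$.
\end{lemma}
\begin{proof}
Let $Y$ be a minimal proximal externally definable flow. Pushing forward an invariant measure on $S_P^\ext$ along an orbit map gives a $P$-invariant $\mu\in\Prob(Y)$. Define $f:Z\rightarrow\Prob(Y)$ by $f(go)=g\mu$. If $E\subseteq G$ separates the preimages of two closed sets under $g\mapsto g\mu$, then $Eo$ separates their preimages under $f$. So $f$ is externally definable, by Fact \ref{fact-dyn}(b). It extends to a continuous $G$-map $\hat f:S_Z^\ext\rightarrow\Prob(Y)$ with image $\overline{G\mu}$.

By Fact \ref{fact-dyn}(a), this image contains a Dirac measure. The preimage of the set of Dirac measures is thus a nonempty subflow, and so it contains $X$. We obtain a continuous $G$-map $X\rightarrow Y$, which is onto because $Y$ is minimal.
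\end{proof}

\section{Flag varieties over dp-minimal fields}\label{sec-flag}

In this section $M$ is a dp-minimal expansion of a field $K$ of characteristic $0$, with a definable ordering or a definable nontrivial valuation. This includes the structures of Theorem \ref{thm-ext}. We write $|\cdot|$ for the absolute value of the ordering, or for the valuation in multiplicative notation. For a tuple, $|x|=\max_i|x_i|$.

The structure $M^\ext$ is again dp-minimal \cite{OU}. So every infinite externally definable subset of $K$ has nonempty interior, by \cite{Simon} in the ordered case and \cite{JSW} in the valued case. The work of Simon and Walsberg therefore applies to $M^\ext$.

\begin{fact}[Corollary 2.7 of \cite{SW}]\label{fact-SW}
If finitely many externally definable sets cover a nonempty open subset of $K^n$, then one of them has nonempty interior.
\end{fact}

Fix a nonzero totally isotropic $\s$, with $\Ss$, $\Ss^+$ and $\F$ as in the introduction. We view $\F$ as the set of minimal parabolic subalgebras of $\s$, so that all of $\Aut(\s)(K)$ acts on it. We use the following standard facts from \cite{BT}.
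\begin{itemize}
\item $\Ss^+$ is Zariski dense in $\Ss$.
\item The points of $\F$ opposite to a given point form a dense open set homeomorphic to some $K^e$, on which the unipotent radical of its stabilizer acts transitively. Any two points have a common opposite. Hence $\Ss^+$ is transitive on $\F$ and on pairs of opposite points.
\item There is a $K$-morphism $\varphi:\SL_2\rightarrow\Ss$ with the following property. Put $\lambda(t)=\varphi(\mathrm{diag}(t,t^{-1}))$. The sum $o$ of the nonnegative weight spaces of $\lambda$ in $\s$, and the sum $o^-$ of the nonpositive ones, are opposite points of $\F$. One may take the principal $\SL_2$ of the split subgroup given by Th\'eor\`eme 7.2 of \cite{BT}.
\end{itemize}
Since $\SL_2(K)$ is generated by unipotent elements, $\varphi(\SL_2(K))\subseteq\Ss^+$.

Embed $\F$ in the projective space of $\bigwedge^{\dim o}\s$, and let $V$ be its linear span. This representation of $\Ss$ is generated by a line that is stable under a parabolic subgroup, so it is absolutely irreducible. The line $o$ is the highest weight space of $\lambda$ in $V$. Choose a basis of $\lambda$-weight vectors whose first vector spans $o$, and let $\ell_0\in V^*$ be the first coordinate.

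The following contraction lemma takes the place of the compactness arguments in \cite{Z}.

\begin{lemma}\label{lemma-contract}
Let $q_1,\dots,q_n\in S_\F^\ext$, and let $U\subseteq\F$ be nonempty, open and definable. There is $g\in\Ss^+$ such that $U\in gq_i$ for all $i$.
\end{lemma}
\begin{proof}
By transitivity, we may assume that $o\in U$. Let $W_i$ be the set of $\ell\in V^*$ such that
$$\{[x]\in\F:|\ell(x)|<|c||x|\}\in q_i\quad\text{for every }c\in K^\times.$$
This is a $K$-subspace of $V^*$. It is proper, because the sets $\{|x_j|=|x|\}$ cover $\F$. Since $V^*$ is absolutely irreducible, the linear condition $\ell_0\circ g\in W_i$ defines a proper subvariety of $\Ss$. By Zariski density, some $g\in\Ss^+$ lies in none of these $n$ subvarieties.

For some $c\in K^\times$, every $q_i$ then contains the set $\{|\ell_0(gx)|\geq|c||x|\}$. Since $|gx|/|x|$ is bounded, there is $c'\in K^\times$ such that every $gq_i$ contains
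$$A=\{[x]\in\F:|\ell_0(x)|\geq|c'||x|\}.$$
The weight of the first basis vector is strictly greater than all the others. Hence $\lambda(t)A\subseteq U$ for $|t|$ large, and $\lambda(t)g$ is as required.
\end{proof}

By Fact \ref{fact-SW}, the externally definable subsets of $\F$ with empty interior form a proper ideal. So $S^*_\F$ is a nonempty closed invariant subset of $S^\ext_\F$. Moreover, every filter of nonempty definable open sets extends to a point of $S^*_\F$.

\begin{prop}\label{prop-flag}
Let a definable group $G$ act on $\F$ through a definable homomorphism $G\rightarrow\Aut(\s)(K)$ whose image contains $\Ss^+$. Then $S^*_\F$ is the unique minimal subflow of $S^\ext_\F$, and it is proximal. If the stabilizer of $o$ in $G$ is definably amenable, then $\upe(G)\cong S^*_\F$.
\end{prop}
\begin{proof}
Let $x\in S^*_\F$. Every member of $x$ contains a nonempty definable open set. By Lemma \ref{lemma-contract}, any two points of $S_\F^\ext$ can be moved simultaneously into any given neighborhood of $x$. Thus $x$ lies in every orbit closure, and $S^\ext_\F$ is proximal. The last assertion follows from Lemma \ref{lemma-crit}.
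\end{proof}

This already settles many algebraic groups over fields such as $\mathbb{C}((t))$, $\R((t))$ and algebraically closed valued fields of characteristic $0$.

\begin{coro}
Let $\Gg$ be a connected linear algebraic group over $K$ with a minimal $K$-parabolic subgroup $\mathbf{Q}$. If $\mathbf{Q}(K)$ is definably amenable, for instance if $\Gg$ is quasi-split, then $\upe(\Gg(K))\cong S^*_{(\Gg/\mathbf{Q})(K)}$.
\end{coro}
\begin{proof}
Let $\s$ be the quotient of the Lie algebra of $\Gg$ by its radical and its anisotropic simple factors. If $\s=0$, then $\Gg=\mathbf{Q}$ and both sides are points. Otherwise $(\Gg/\mathbf{Q})(K)=\F$. Nilpotent elements of $\s$ lift to a Levi subalgebra and exponentiate in $\Gg(K)$, so Proposition \ref{prop-flag} applies.
\end{proof}

\section{On interpretable groups}\label{sec-int}

We use the dimension theory of $p$-adic interpretable sets, as presented in Section 2 of \cite{J-top}. Dimension is definable in families and additive in fibrations, and the dimension of a finite union is the maximum of the dimensions. For a definable subset of $K^n$ it is the dimension of the Zariski closure \cite{SvdD}. An imaginary set of dimension $0$ can be infinite, as $\Q_p/\Z_p$ shows.

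\begin{fact}[Theorem 1 of \cite{HHP}]\label{fact-HHP}
Let $G$ be an infinite group interpretable in a $p$-adically closed field $K$, with no infinite definable normal abelian subgroup. There is a finite $N\unlhd G$ such that a definable finite-index subgroup of $G/N$ embeds definably in some $\GL_n(K)$.
\end{fact}

To apply this fact, we must show that abelian normal subgroups can be divided out only finitely many times. Dimension alone does not give this. We identify $\N$ with the nonnegative part of the value group of $\Q_p$.

\begin{lemma}\label{lemma-height}
Every $0$-dimensional set $X$ interpretable in $\Q_p$ admits a definable map $h:X\rightarrow\N$ with finite fibers.
\end{lemma}
\begin{proof}
Take a definable surjection $e:A\rightarrow X$ with $A$ in the field sort, and induct on $\dim A$. If finitely many subsets covering $X$ admit such maps, their pointwise minimum works for $X$. So by cell decomposition we may assume that $A$ is open in $\Q_p^j$ with $j>0$.

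Let $X'$ consist of those $x$ for which $e^{-1}(x)$ has nonempty interior. For $x\in X'$, let $h(x)$ be the least $n\in\N$ such that $e^{-1}(x)$ contains a coset of $p^n\Z_p^j$ inside $p^{-n}\Z_p^j$. For each $n$ there are finitely many such cosets, so $h$ has finite fibers. The fibers of $e$ over $X\setminus X'$ have dimension less than $j$, and $\dim X=0$. Hence $\dim e^{-1}(X\setminus X')<j$, and induction applies to $X\setminus X'$.
\end{proof}

\begin{lemma}\label{lemma-chain}
Let $G$ be a group interpreted on a quotient of a subset of $\Q_p^m$. Let $N_0<\dots<N_n$ be definable subgroups of the same dimension, each of infinite index in the next. Then $n\leq m$.
\end{lemma}
\begin{proof}
The coset spaces $X_i=N_n/N_{n-i}$ have dimension $0$, and the projections $X_i\rightarrow X_{i-1}$ have infinite fibers. Take $h_i:X_i\rightarrow\N$ from Lemma \ref{lemma-height}. Then $h_i$ is unbounded on every fiber of $X_i\rightarrow X_{i-1}$, and this is a first-order statement. In a saturated extension we can therefore choose successively $a_i\in X_i$, each lying over the previous one, such that
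$$h_i(a_i)>k\bigl(1+h_1(a_1)+\dots+h_{i-1}(a_{i-1})\bigr)\quad\text{for all }k\in\N.$$
The $n$ values $h_i(a_i)$ are $\Q$-linearly independent modulo $\Z$.

Let the $m$-tuple $d$ represent an element of the coset $a_n$. The relative algebraic closure $L$ of $\Q_p(d)$ is an elementary submodel. All the $h_i(a_i)$ are definable over $L$, so they lie in its value group. Modulo $\Z$, this group has rational rank at most $\mathrm{trdeg}(L/\Q_p)\leq m$.
\end{proof}

\begin{prop}\label{prop-zero}
Let $G$ be interpretable in a $p$-adically closed field $K$. If every conjugacy class of $G$ has dimension $0$, then $G$ is definably amenable. In particular, all $0$-dimensional groups are definably amenable.
\end{prop}
\begin{proof}
First let $K=\Q_p$. Starting from $N_0=1$, choose definable normal subgroups with $N_{i+1}/N_i$ infinite abelian for as long as possible. In an infinite such chain the dimension would be eventually constant, contradicting Lemma \ref{lemma-chain}. So we reach a solvable $N$ such that $G/N$ has no infinite definable normal abelian subgroup.

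By Fact \ref{fact-HHP}, up to a finite normal subgroup and finite index, $G/N$ is a definable linear group. Its conjugacy classes are $0$-dimensional subsets of the field sort, so they are finite. A group with finite conjugacy classes is amenable. Hence $G$ is amenable as an abstract group.

For general $K$ we use the usual Hahn--Banach criterion. Let $W$ be the real span of the functions $1_{gA}-1_A$, for $g\in G$ and definable $A\subseteq G$. If $\sup w\geq0$ for all $w\in W$, then there is a mean on the definable step functions that vanishes on $W$, and $G$ is definably amenable. Otherwise, perturbing and scaling the coefficients gives integers $n_i$, elements $g_i$ and definable sets $A_i$ with
$$\sum_{i=1}^k n_i(1_{g_iA_i}-1_{A_i})\leq-1\quad\text{on }G.$$
Such an inequality rules out an invariant measure. Both this inequality and the hypothesis on conjugacy classes are first-order conditions on the parameters. They would therefore hold for some group interpretable in $\Q_p$, contrary to the first part.
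\end{proof}

For the rest of the paper, $M$ is as in Theorem \ref{thm-ext}. In the o-minimal case $0$-dimensional sets are finite, so the conclusion of Proposition \ref{prop-zero} holds there as well.

\begin{fact}\label{fact-lin}
Let $\mathfrak l$ be a semisimple Lie algebra over $K$.
\begin{enumerate}[(a)]
\item Bounded definable subgroups of $\GL_n(K)$ are definably amenable.
\item If $\mathfrak l$ has no nonzero ad-nilpotent element, then $\Aut(\mathfrak l)(K)$ is bounded.
\item If $\mathfrak l$ is simple, then every unbounded definable open subgroup of $\Aut(\mathfrak l)(K)$ contains $\exp(\ad X)$ for all ad-nilpotent $X$.
\end{enumerate}
\end{fact}

The groups in (a) are definably compact, so they have finitely satisfiable generics \cite{HPP,J-top}. Over $\Q_p$, (b) and (c) follow from the theorems of Bruhat--Tits--Rousseau and Tits \cite{Prasad}, and they transfer to $K$; see Corollaries 2.17 and 3.15 of \cite{PYZ}. In the o-minimal case (b) transfers from $\R$. There (c) holds because an open definable subgroup has finite index, and so contains every divisible subgroup.

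\begin{proof}[Proof of Theorem \ref{thm-ext}]
\emph{The radical.} Take a definable normal definably amenable subgroup $D_0$ of maximal dimension. The elements of $G/D_0$ whose conjugacy class has dimension $0$ form a definable normal subgroup. By Proposition \ref{prop-zero}, its preimage $D$ in $G$ is definably amenable.

Let $N\unlhd G$ be definable and definably amenable. Then $ND_0$ is definably amenable, so $ND_0/D_0$ is a $0$-dimensional normal subgroup. Hence $N\leq D$. Thus $D$ is the greatest such subgroup, and $H=G/D$ has no nontrivial one. If $H=1$, take $\s=0$ and apply Fact \ref{fact-dyn}(d). Assume from now on that $H\neq1$, so that $H$ is infinite.

\emph{Linearization.} We embed $H$ as an open subgroup of $\Aut(\s)(K)$ with $\s$ semisimple. In the $p$-adic case, Fact \ref{fact-HHP} applies to $H$ with a trivial finite subgroup. Inducing from a finite-index subgroup gives a definable embedding $H\leq\GL_n(K)$. Let $\s$ be the Lie algebra of the Zariski closure of $H$ modulo its radical. The kernel of $H\rightarrow\Aut(\s)(K)$ is virtually solvable, hence trivial. The image meets $\Ss(K)$ in a Zariski dense definable subgroup. This subgroup has full dimension, so it is open.

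In the o-minimal case, the solvable radical of the identity component $H^0$ is normal in $H$, hence trivial. So the Lie algebra $\s$ of $H$ is semisimple \cite{PPS}. The kernel of the adjoint representation centralizes $H^0$. It therefore has finite conjugacy classes, and is trivial. The image is open because $\dim H=\dim\s=\dim\Aut(\s)$.

\emph{The simple factors.} Write $\s=\bigoplus_i\s_i$ with $\s_i$ simple, and correspondingly $\Ss=\prod_i\Ss_i$. The groups $H_i=H\cap\Ss_i(K)$ are open in $\Ss_i(K)$, and they are permuted by conjugation in $H$. If some $H_i$ were bounded, the product of its conjugates would be a nontrivial bounded definable normal subgroup of $H$. Fact \ref{fact-lin}(a) excludes this. By parts (b) and (c), $\s$ is totally isotropic and $\Ss^+\leq H$.

\emph{The flow.} The stabilizer of $o$ in $H$ acts on the semisimple quotient $\mathfrak l$ of the Lie algebra $o$, with virtually solvable kernel. Since $o$ is a minimal parabolic subalgebra, $\mathfrak l$ has no nonzero ad-nilpotent element. So the stabilizer is definably amenable, by Fact \ref{fact-lin}(a) and (b). Fact \ref{fact-dyn}(c) and Proposition \ref{prop-flag} now give $\upe(G)\cong\upe(H)\cong S^*_\F$.
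\end{proof}

\section{Definable flows and completeness}\label{sec-def}

If $G$ is definably amenable, then $\upe(G)$ is trivial, and so is its factor $\up(G)$. In this section we assume that $G$ is not definably amenable, so that $\s\neq0$. Every minimal proximal definable $G$-flow is a factor of $S^*_\F$. So $D$ acts trivially on it, and it is a definable $H$-flow. We may therefore assume that $G=H$.

\begin{lemma}\label{lemma-dc}
\begin{enumerate}[(a)]
\item If $|r|>1$, then no nonempty definable subset of $\{t\in K:|t|\geq1\}$ is closed under division by $r$.
\item A definable family of pairwise intersecting closed balls in $K$ has a common point.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements are first-order schemes that hold in $\Q_p$. In the o-minimal case they follow from the existence of infima of bounded definable sets.
\end{proof}

\begin{prop}\label{prop-nec}
If $\up(G)$ is nontrivial, then $K$ is metrically complete.
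\end{prop}
\begin{proof}
Let $\rho:S^*_\F\rightarrow Y=\up(G)$ be the factor map. Choose disjoint closed sets $C_0,C_\infty\subseteq Y$ with nonempty interior. There are nonempty definable open sets $U_0,U_\infty\subseteq\F$ such that $\rho(x)\in C_i$ whenever $U_i\in x\in S^*_\F$. They contain a pair of opposite points. After translating all these sets by an element of $\Ss^+$, we may assume that $o^-\in U_0$ and $o\in U_\infty$.

The formula $c(g\infty)=\varphi(g)o$ defines an $\SL_2$-equivariant morphism $c:\PP^1\rightarrow\Ss/\Pp$, with $c(\infty)=o$ and $c(0)=o^-$. By continuity there is $r\in K$ with $|r|>1$ such that $c(z)\in U_0$ for $|z|\leq|r|^{-1}$, and $c(z)\in U_\infty$ for $|z|\geq|r|$.

Let $z$ be a field element in an elementary extension $M'$ of $M$. We claim that there is an $M$-definable set $E_z\subseteq K\times K^\times$ such that
\begin{equation}\label{eq-sep}
|z-a|\leq|t|^2|r|^{-1}\ \Rightarrow\ (a,t)\in E_z,\qquad |z-a|\geq|t|^2|r|\ \Rightarrow\ (a,t)\notin E_z.
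\end{equation}
Choose $x\in S^*_\F$ containing every $M$-definable open $U$ with $c(z)\in U(M')$. Let $g_{a,t}\in\SL_2(K)$ be the upper triangular matrix with diagonal $(t^{-1},t)$ that acts by $w\mapsto(w-a)/t^2$. The first inequality in (\ref{eq-sep}) gives $\varphi(g_{a,t})c(z)\in U_0(M')$. Hence $U_0\in\varphi(g_{a,t})x$, and $\varphi(g_{a,t})\rho(x)\in C_0$. In the same way, the second inequality gives $\varphi(g_{a,t})\rho(x)\in C_\infty$. The claim follows because the orbit map of $\rho(x)$ is definable.

Next we show that the powers $|r|^n$ are cofinal. Suppose that the set
$$I=\{t\in K:|t|>|r|^n\text{ for all }n\in\N\}$$
is nonempty. By compactness, take $z$ with $|r|^n<|z|<|t|$ for all $n\in\N$ and $t\in I$. If $t\in I$, then $|z|\leq|t|^2|r|^{-1}$. If $t\in K^\times\setminus I$, then $|z|\geq|t|^2|r|$. So $I=\{t:(0,t)\in E_z\}$ is definable, contradicting Lemma \ref{lemma-dc}(a).

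If $K$ is an archimedean ordered field, its topology comes from the usual absolute value. Otherwise put
$$\log\|a\|=\inf\{m/n:\ m\in\Z,\ n\geq1,\ |a|^n\leq|r|^m\}\qquad(a\in K^\times).$$
This is multiplicative and monotone in $|a|$. It is ultrametric, because in the ordered case $r$ is infinite and so $\|2\|=1$. It induces the topology of $K$, because the $|r|^n$ are cofinal.

Finally, let $(a_n)$ be a Cauchy sequence, and let $z$ be its class in a nonprincipal ultrapower of $M$. By (\ref{eq-sep}), for each $t$ we have $(a_n,t)\in E_z$ for all large $n$. For $(a,t)\in E_z$, consider the closed ball with center $a$ and radius $|t|^2|r|$. Again by (\ref{eq-sep}), all these balls contain $z$. So they intersect pairwise in $K$, and Lemma \ref{lemma-dc}(b) gives a common point $b\in K$. For each $t$ we get $|b-a_n|\leq|t|^2|r|$ for all large $n$. Thus $a_n\rightarrow b$.
\end{proof}

For the converse, suppose that $K$ is complete for an ultrametric absolute value $\|\cdot\|$ inducing its topology. If $\|a\|<\|b\|$, then $(a/b)^n\rightarrow0$, and so $|a|<|b|$.

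For a finite-dimensional $K$-vector space $W$ with basis $(\ell_i)$, let $\B(W)$ be the set of nonzero ultrametric seminorms on $W$ up to scaling. We normalize a seminorm by $\max_i\sigma(\ell_i)=1$ and use the topology of pointwise convergence. Then $\B(W)$ is a compact Hausdorff space, and $\GL(W)$ acts on it by homeomorphisms. It is the seminorm compactification of the Goldman--Iwahori space of norms \cite{GI}.

\begin{lemma}\label{lemma-B}
$\B(W)$ is a definable $\GL(W)$-flow. The map $\PP(W^*)\rightarrow\B(W)$ sending $[x]$ to $\ell\mapsto\|\ell(x)\|$ is definable and equivariant.
\end{lemma}
\begin{proof}
Given real numbers $0<s<s'$, choose $n\geq1$ and $c\in K$ with $s^n<\|c\|<(s')^n$. Then
$$\|a\|\leq s\|b\|\ \Rightarrow\ |a|^n\leq|c||b|^n\ \Rightarrow\ \|a\|\leq s'\|b\|,$$
and the middle condition is definable. Now let $u=\max_j r_j\|a_j\|$ and $u'=\max_k r'_k\|b_k\|$, where $a_j,b_k$ are finitely many definable $K$-valued functions and $r_j,r'_k$ are positive reals. Assume that $u'$ never vanishes and that $u/u'$ is bounded. The inequality $u\leq su'$ is a positive Boolean combination of comparisons of the above kind. So a definable set separates $\{u\leq su'\}$ from $\{u>s'u'\}$, and $u/u'$ is a definable function. This proves the second assertion.

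For the first, fix a seminorm $\sigma$. It suffices to show that for each $\ell\in W$ the bounded function
$$g\mapsto\frac{\sigma(g^{-1}\ell)}{\max_i\sigma(g^{-1}\ell_i)}$$
is definable. Since $K$ is complete, the normed space $W/\ker\sigma$ has almost orthogonal bases (Section 2.3 of \cite{PS}). That is, for every $\kappa>1$ there is a seminorm $\sigma'(\sum_j a_je_j)=\max_jr_j\|a_j\|$, with $(e_j)$ a basis of $W$ and $r_j\geq0$, such that $\kappa^{-1}\sigma'\leq\sigma\leq\sigma'$. With $\sigma'$ in place of $\sigma$, the displayed function is definable by the first paragraph. Letting $\kappa\rightarrow1$ exhibits the original function as a uniform limit of definable functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-def}]
By Proposition \ref{prop-nec}, it remains to treat a metrically complete $K$. If the absolute value is archimedean, then $K=\R$ by Ostrowski's theorem. All types over $M$ are then definable \cite{MS}, so $\up(G)\cong S^*_\F$ is nontrivial.

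Otherwise, the map $\F\rightarrow\B(V^*)$ of Lemma \ref{lemma-B} extends to a continuous $G$-map $\beta:S_\F^\ext\rightarrow\B(V^*)$. The flow $\beta(S^*_\F)$ is minimal and proximal, being a factor of $S^*_\F$. It is definable, being a subflow of $\B(V^*)$. The function $\|\ell_0(x)\|/\max_i\|x_i\|$ equals $1$ near $o$ and is at most $1/2$ near $o^-$. Both neighborhoods belong to points of $S^*_\F$, so $\beta(S^*_\F)$ has more than one point.
\end{proof}

\section{On $\SL_2$}\label{sec-SL2}

Case (i) of Theorem \ref{thm-SL2} is in \cite{Z}, and case (iii) follows from Theorem \ref{thm-def}. So let $K\not\cong\Q_p$ be $p$-adically closed and complete for $\|\cdot\|$. Put
$$\Oo=\{a:\|a\|\leq1\},\qquad\mm=\{a:\|a\|<1\}.$$
These sets are externally definable, since they are given by cuts in the value group.

We have $\|p\|=1$. Otherwise $K$ would be a complete discretely valued field with uniformizer $p$ and residue field $\mathbb{F}_p$, that is, $\Q_p$. So all nonzero rationals lie in $\Oo^\times$. Every element of $K^\times$ is a rational multiple of an $n$-th power. Hence $\|K^\times\|$ is divisible, and dense in $\R_{>0}$. By Hensel's lemma, $1+\mm$ consists of $n$-th powers for every $n$.

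\begin{lemma}\label{lemma-over}
Let $E\subseteq K$ be definable and $t\in K^\times$.
\begin{enumerate}[(a)]
\item If $E\supseteq t\mm$, then $E\supseteq\{z:|z|\leq|tu|\}$ for some $u\in\Oo^\times$.
\item If $E\supseteq\{z:\|z\|>\|t\|\}$, then $E$ meets $t\Oo^\times$.
\item If $E\supseteq t\Oo^\times$, then $E$ contains every $z$ with $\|z\|$ sufficiently close to $\|t\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lemma-dc}(a) with $r=1/p$, the set $K\setminus\Oo$ is not definable. So neither $\Oo$ nor $\mm$ is definable. If (a) failed, the condition $\{z:|z|\leq|tu|\}\subseteq E$ on $u$ would define $\mm$. Part (b) follows from (a) by inversion. If (c) failed, the condition $\{z:|t/u|\leq|z|\leq|tu|\}\subseteq E$ would define $\Oo$ among the $u$ with $|u|\geq1$.
\end{proof}

We also use cell decomposition in one variable \cite{SvdD}. For a finite definable partition of $K$, there are a nonempty finite set $C\subseteq K$ of \emph{centers} and an integer $n\geq1$ with the following property. The piece containing $z\notin C$ is determined by the cosets of the $z-c$ modulo $n$-th powers, for $c\in C$, and by the comparisons of the $|z-c|$ with finitely many fixed values. There are two consequences.
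\begin{enumerate}
\item[(C1)] The piece containing $z\notin C$ is determined by the cosets $(z-c)(1+\mm)$, $c\in C$.
\item[(C2)] If $s\in[0,\infty]\setminus\|K^\times\|$, then a single piece contains all nonzero $n$-th powers $z$ with $\|z\|$ sufficiently close to $s$.
\end{enumerate}
For (C2), note that on a small enough annulus around $s$, each $z-c$ stays in $z(1+\mm)$ or stays in $-c(1+\mm)$.

\begin{proof}[Proof of Theorem \ref{thm-SL2}(ii)]
Here $\F=\PP^1(K)$, and $S^*=S^*_\F$ consists of the nonprincipal external types. We regard them as ultrafilters on $K$. Let $\B$ be the space of seminorms of $(K^2)^*$ up to scaling, which is isomorphic to $\B(K^2)$ as an $\SL_2(K)$-flow. Let $\beta:S^*\rightarrow\B$ be given by Lemma \ref{lemma-B}.

Fix $\eta\in S^*$ containing $\Oo^\times$ and all the sets $\{z:|z|\leq|u|\}$ with $u\in\Oo^\times$. It contains no coset of $\mm$, so $\beta(\eta)$ is the standard norm. Every seminorm is a limit of diagonal norms with weights in $\|K^\times\|$, and these are $\GL_2(K)$-translates of the standard norm. Since $\beta$ is $\GL_2(K)$-equivariant, it is onto. Thus $\B$ is a minimal proximal definable flow.

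By Theorem \ref{thm-ext}, it remains to show that every factor map $\rho:S^*\rightarrow Y$ onto a definable flow factors through $\beta$. Let $f=h\circ\rho$ with $h:Y\rightarrow\R$ continuous. We prove that $f(x)$ depends only on $\beta(x)$. Since $Y$ is definable, $(a,t)\mapsto f(a+t^2x)$ is a definable function on $K\times K^\times$ for each $x\in S^*$.

\emph{Step 1: approximation.} Take $\epsilon\in S^*$ converging to $0$, and put $f_0(a)=f(a+\epsilon)$. This is a definable function. An externally definable subset of $K$ differs from its interior by a finite set. So $a+\epsilon$ tends to $x$ as $a$ runs along $x\in S^*$, and
$$f(x)=\lim_{a\rightarrow x}f_0(a).$$
In particular, $f(x)$ depends only on the definable sets in $x$.

Given $\delta>0$, take a finite definable partition of $K$ such that $f_0$ varies by at most $\delta$ on each piece. Let $C$ be its set of centers, and put $d(a)=\min_{c\in C}\|a-c\|$. Put $\Phi(a,t)=f(a+t^2\eta)$. If $\|t^2\|\leq d(a)$, then by (C1) the piece containing $a$ contains $a+t^2\mm$. By Lemma \ref{lemma-over}(a), this piece belongs to $a+t^2\eta$. Hence
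\begin{equation}\label{eq-approx}
|\Phi(a,t)-f_0(a)|\leq\delta\quad\text{whenever }\|t^2\|\leq d(a).
\end{equation}

\emph{Step 2: $\Phi(a,t)$ depends only on the disc $a+t^2\Oo$.} Suppose first that $\|a-a'\|<\|t^2\|$. For each $c\in K$ and $\eta$-almost all $z$, we have $\|a+t^2z-c\|\geq\|t^2\|$. So $a+t^2z-c$ and $a'+t^2z-c$ lie in the same coset of $1+\mm$. By (C1), $a+t^2\eta$ and $a'+t^2\eta$ contain the same definable sets. Thus $\Phi(a,t)=\Phi(a',t)$.

Now fix a disc $\Delta=a_0+t_0^2\Oo$, and take $\delta$ and $C$ as in Step 1. Let $a,a'\in\Delta\setminus(C+t_0^2\mm)$. The definable function $t\mapsto\Phi(a,t)-\Phi(a',t)$ vanishes for $\|t\|>\|t_0\|$. A definable set separates its zero set from the set where its modulus is at least $\delta$. By Lemma \ref{lemma-over}(b), its modulus is less than $\delta$ at some $t$ with $\|t\|=\|t_0\|$. Then (\ref{eq-approx}) gives $|f_0(a)-f_0(a')|\leq3\delta$.

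Since $\delta$ is arbitrary, $f$ takes a single value on the types that contain $\Delta$ and contain no coset of $t_0^2\mm$. These include every $a+t^2\eta$ with $a+t^2\Oo=\Delta$.

\emph{Step 3: continuity in the radius.} By Step 2, for $c\in K$ we can define $\Psi_c$ on $\|K^\times\|$ by $\Psi_c(\|t^2\|)=\Phi(c,t)$. We claim that $\Psi_c$ extends continuously to $[0,\infty]$.

At a point $s=\|t_0^2\|$, the definable function $\Phi(c,\cdot)$ is constant on $t_0\Oo^\times$. Apply Lemma \ref{lemma-over}(c) to a definable set separating this level set from the set where $|\Phi(c,t)-\Psi_c(s)|\geq\delta$. This gives continuity at $s$.

At a point $s\notin\|K^\times\|$, apply (C2) at $\sqrt s$ to a definable partition on whose pieces $\Phi(c,\cdot)$ varies by at most $\delta$. Every value of $\|\cdot\|$ is attained by an $n$-th power. So $\Psi_c$ varies by at most $\delta$ near $s$, and the claim follows.

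\emph{Step 4: conclusion.} For $x\in S^*$ and $c\in K$, put $\|x-c\|=\lim_{a\rightarrow x}\|a-c\|\in[0,\infty]$. This depends only on $\beta(x)$. Take $\delta$ and $C$ as in Step 1. If $a\notin C$ and $c$ is a center nearest to $a$, then (\ref{eq-approx}) and Step 2 give
$$|f_0(a)-\Psi_c(\|a-c\|)|\leq\delta.$$
Passing to the limit along $x$, we get $|f(x)-\Psi_c(\|x-c\|)|\leq\delta$ for some $c\in C$ that minimizes $\|x-c\|$.

Suppose that $c$ and $c'$ both attain the minimum $s$. The discs about $c$ and $c'$ coincide for all radii greater than $s$, or for all large radii if $s=\infty$. So $\Psi_c(s)=\Psi_{c'}(s)$ by continuity. Therefore $\beta(x)=\beta(x')$ implies $|f(x)-f(x')|\leq2\delta$. As $\delta$ is arbitrary, $f(x)=f(x')$.
\end{proof}

\begin{example}
The three cases of Theorem \ref{thm-SL2} occur for the elementarily equivalent fields $\Q_p$, the Hahn field $\Q_p((t^\Q))$, and the field of algebraic $p$-adic numbers, respectively. In all three, $\SL_2(K)$ is not definably amenable, and $\upe(\SL_2(K))$ is the space of nonprincipal external types on $\PP^1(K)$.
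\end{example}

\end{document}
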